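# Exotics-Free Cyclic Orbifolds with $\sin^2\theta_W=3/8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct three-family $\mathbf Z_{8-II}$ orbifolds of the $E_8\times E_8'$ heterotic string with $\sin^2\theta_W=3/8$ and no massless fractionally charged states. The orbifold is simply connected, and SU(5) is broken only at fixed points that carry no massless matter. The standard model is reached along directions that are flat to all orders, in one model with R parity and in the other with no extra U(1). We also prove that no three-family $\mathbf Z_{12-I}$ orbifold with hypercharge in SU(5) is free of exotics.

## 1. Introduction

Fractionally charged states, called exotics below, are a persistent obstacle to deriving the supersymmetric standard model (SM) from the heterotic string. The following is known.

- At level one and with $\sin^2\theta_W=3/8$, either SU(5) is unbroken or exotics occur at some mass level [2,3].
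- The $\mathbf Z_{12-I}$ models reviewed by Kim [1] have three families and no massless exotics. Their hypercharge has a component in $E_8'$, and $\sin^2\theta_W\neq3/8$. Kim left open whether either feature can be avoided [1,4].
- Blaszczyk et al. [5] avoided both in a $\mathbf Z_2\times\mathbf Z_2$ orbifold, breaking SU(5) by a Wilson line on a non-contractible loop.
- Assel et al. [6] found exotics-free Pati–Salam models of $\mathbf Z_2\times\mathbf Z_2$ type, in which GSO projections remove the exotics.
- Scans of $\mathbf Z_N$ orbifolds [7] admit vectorlike exotics. We know of no exotics-free three-family $\mathbf Z_N$ model with $\sin^2\theta_W=3/8$.

The mechanisms of [5,6] cannot settle the question for the cyclic orbifolds considered in [1]. These are simply connected, and no projection acts at the isolated fixed points of the twist. We use a third mechanism, in which the local shift lies so far from the lattice that the fixed point is empty. We show that it cannot give three families in $\mathbf Z_{12-I}$, and that it does in $\mathbf Z_{8-II}$.

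## 2. Exotics and Empty Fixed Points

Let $\Lambda$ be the $E_8\times E_8'$ lattice. We take generic radii. A space group element $g=(\theta^k,n_\alpha e_\alpha)$ has twist $\phi_g=k\phi$ and shift $V_g=kV+n_\alpha a_\alpha$. Put $\omega_i=k\phi_i \bmod 1$. Massless states have $P\in\Lambda+V_g$ and oscillator energy $N_L$ with

$$P^2+2N_L=2-\sum_i\omega_i(1-\omega_i).\tag{1}$$

Left-handed twisted fields have $\sum\omega_i=1$. They survive if, for every $h$ commuting with $g$,

$$P\cdot V_h-(\omega-N+\bar N)\cdot\phi_h-\tfrac12(V_g\cdot V_h-\phi_g\cdot\phi_h)\in\mathbf Z,\tag{2}$$

where $N,\bar N$ count oscillators [8].

We embed the SM in a regular SU(5) of the visible $E_8$. Then $Y^2=5/6$ and $\sin^2\theta_W=1/(1+2Y^2)=3/8$ at the string scale. Let $t$ be an SU(5) root in $(\mathbf 3,\mathbf 2)_{-5/6}$. A state obeys the SU(5) charge quantization exactly when $t\cdot P\in\mathbf Z$. Hence

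> a model is exotics-free if and only if every $g$ with $t\cdot V_g\notin\mathbf Z$ has no massless states.

The elements $(\theta,\lambda)$ generate the space group, so one of them must break SU(5). At its fixed point (2) follows from level matching, so (1) itself must have no solution.

We therefore need minimal norms of cosets $E_8+x$. They are at most 1, the value at the deep hole $(1,0^7)$. To compute one, round $x$ to integers, and if the rounded entries have odd sum, round the worst entry the other way. Repeat for $x-s$, where $s=(\frac12^8)$, and keep the smaller distance [9].

## 3. The Three-Family Problem in $\mathbf Z_{12-I}$ Orbifolds

We prove the following for both lattices and all shifts and discrete Wilson lines.

> If SU(5) is broken to a subgroup containing the SM and there are no massless exotics, the net number $n$ of quark doublets is not $\pm3$.

The twist is $\phi=(7,4,1)/12$. Since $\det(1-\theta)=3$, there are three fixed points $m=0,\pm1$ and one Wilson line $a$ with $3a\in\Lambda$. Put $U=9V$ and $W_m=4V+ma$. Modulo $\Lambda$, the shifts are

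$$T_1:U+W_m,\quad T_7:-U+W_m,\quad T_2:2U-W_m,\quad T_4:W_m,\quad T_{3},T_{9}:\mp U,\quad T_6:2U.$$

Level matching gives $U^2\in\frac18+\frac12\mathbf Z$ and $W_m^2\in\frac23\mathbf Z$.

In one $E_8$, $W$ is a word of eight entries $0,\pm\frac13$, with one entry shifted by a unit if the number of nonzero entries is odd. It is trivial or of type $E_7,D_7,E_6,A_8$, named after its largest unbroken factor. The minimal norms are $\frac29,\frac49,\frac23,\frac89$. Level matching pairs $D_7$ with $E_7$ or $A_8$, and $0$ or $E_6$ with $0$ or $E_6$.

### Empty twisted sectors

The coset $\Lambda+W_m$ has minimal norm at most $16/9$, hence at most $4/3$, so (1) has solutions in $T_4$. For each $m$, eight of the nine fixed points of $\theta^4$ lie in $\theta$-orbits of length four, where nothing is projected out. Thus $t\cdot W_m\in\mathbf Z$ for all $m$. So $U$ breaks SU(5), and $T_1,T_7,T_3,T_9$ must be empty.

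In $T_1$ and $T_7$, the oscillator of frequency $1/12$ makes every vector of norm at most $35/24$ massless. The next allowed norm is $13/8$. Let $N_\pm$ and $N'_\pm$ be 72 times the minimal norms of $\pm U+W_m$ in the two $E_8$ factors. Emptiness means

$$N_++N_+'\ge117,\qquad N_-+N_-'\ge117\qquad\text{for all }m.\tag{3}$$

For $T_3$ and $T_9$, consider the fixed torus through the origin. Take $u\in\Lambda+U$ with $u^2\le13/8$ and $4u\cdot a\in\mathbf Z$, so that $u$ survives the translations. The $\theta^4$ projection keeps $u$ or $-u$ whenever $4u\cdot W_0+\delta\notin\mathbf Z$, where $\delta$ is the oscillator phase. The two lowest oscillators have $\delta=\pm\frac13$. Emptiness therefore requires

$$u^2\le\tfrac{13}8,\ \ 4u\cdot a\in\mathbf Z\quad\Longrightarrow\quad u^2=\tfrac{13}8,\ \ 4u\cdot W_0\in\mathbf Z.\tag{4}$$

Since $N'_\pm\le72$, only $N_\pm\ge45$ matters. Table 1 follows from the rounding rule. For each of the ten classes of $U$, one distributes the entries of $W$ over the blocks of equal entries of $U$.

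For example, take $U=(0^5,\frac12^3)$, and let $W$ have $p$ and $p'$ nonzero entries in the two blocks. Then

$$\min N_\pm=\min(54+8p-16p',\ 90-16p+8p').$$

| $U$ | $U^2$ | Classes of $W$ with both $N_\pm\ge45$ |
|---|---|---|
| $0$ | $0$ | $E_6$: 48; $A_8$: $64^*$ |
| $(\frac12,0^7)$ | $\frac14$ | $D_7$: $50^*$; $A_8$: 46 |
| $(\frac12^2,0^6)$ | $\frac12$ | $E_6$: $60^*$; $E_7,A_8$: 52 |
| $(\frac14^7,-\frac14)$ | $\frac12$ | always $\min N_\pm\le52$ |
| $(0^5,\frac12^3)$ | $\frac34$ | $[p,p']=[0,0]$: 54; $[1,0]$: $62^*$; $[2,0]$: 58; $[2,1]$: 54; $[3,1]$: 50; $[1,1],[3,2]$: 46 |
| $(1,0^7)$ | $1$ | $0$: $72^*$; $E_7$ with eight nonzero entries: 64; $D_7$: 56; $E_6$: 48 |
| $(\frac14^2,0^6)$ | $\frac18$ | $E_6$: $57^*$; $A_8$: (61, 49) |
| $(\frac14^2,\frac12,0^5)$ | $\frac38$ | $A_8$: $55^*$; otherwise $\min N_\pm<55$ |
| $(\frac34,-\frac14,0^6)$ | $\frac58$ | $0$: 45; $E_6$: $57^*$, 45 or (57, 45); $D_7$: $53^*$; $E_7,A_8$: 49 or (61, 49) |
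| $(\frac18^7,-\frac78)$ | $\frac78$ | $0$: $63^*$; $\pm s/3$: $67^*$; $E_7$ with $s\cdot W\in\mathbf Z$: 55; $D_7$: 59 or 47; $E_6$: 51 |

*Table 1. A single number means $N_+=N_-$. For a starred class, $4u\cdot W\in\mathbf Z$ for all shortest $u\in E_8+U$.*

Combine two rows using (3) and level matching. The norm pairs

$$(\tfrac18;1),\ (\tfrac18;\tfrac12),\ (\tfrac58;\tfrac12),\ (\tfrac58;0),\ (\tfrac78;\tfrac14),\ (\tfrac38;\tfrac34)$$

admit only starred classes in both factors. A shortest $u$ then has $4u\cdot a\in\mathbf Z$ and $u^2\le9/8$, contradicting (4). Two cases remain, with either factor visible.

- **(a)** The norms are $(\frac58;1)$. Each $W_m$ is $(0;0)$, $(E_6;0)$ or $(D_7^*;E_7)$.
- **(b)** The norms are $(\frac78;\frac34)$. Each $W_m$ is $(0;[0,0])$, $(0;[2,1])$, $(\pm s/3;[3,1])$, $(E_7;[1,0])$ or $(D_7;[2,0])$.

### Counting quark doublets

Let $\epsilon_1,\dots,\epsilon_6$ be the visible roots with a given $(\mathbf 3,\mathbf 2)$ weight, where $\epsilon_6=t$. The roots orthogonal to SU(3)×SU(2) are $\epsilon_i-\epsilon_j$. Put $w_j=3\epsilon_j\cdot W_m\bmod3$, so that $w_6=0$. Up to sign and order, $(w_1,\dots,w_5)$ is

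$$0,\quad(1,-1,0^3),\quad(1^2,-1^2,0),\quad(1^3,0^2),\quad(1^4,-1)$$

for the types $0,E_7,D_7,E_6,A_8$.

A twisted quark doublet has visible norm $1+x^2$. Here $x\in\mathbf R^5$, $x_j\equiv\epsilon_j\cdot V_g \bmod 1$ and $\sum x_j=1$. An antidoublet has $\sum x_j=-1$. This gives four rules.

1. An untwisted root $\epsilon_j$ contributes $0$ or $w_j$ to $n$. The total is at most two in absolute value if some visible $W_m$ has type $0,E_7$ or $D_7$.
2. $T_4$ contributes only at points of type $(E_6;0)$, with multiplicity two or three.
3. In $T_2$ and $T_6$ the total norm is $3/2$, so $x^2\le\frac12$ and the hidden norm is at most $\frac3{10}$. If $w\ne0$, a $T_2$ coset has at most one such weight, since two would differ by a vector of norm at least 2. Its multiplicity is at most one.
4. $T_6$ contributes only in case (a) with the $\frac58$ factor visible, through $x=\pm(\frac12,\frac12,0^3)$. Only tori fixed by $\theta^3$ give net chirality. They form at most two orbits, so the net contribution is at most two.

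When the $\frac58$ factor is visible, $U=\beta/4+\alpha/2$ with orthogonal roots $\alpha,\beta$. Unbroken SU(3)×SU(2) forces $\beta=\epsilon_i-\epsilon_j$.

Suppose first that some $W_m$ vanishes, and take that point as origin. The untwisted sector contributes nothing. In $T_6$, and in $T_2$ at the origin, doublet and antidoublet get equal phases because $(\epsilon_i+\epsilon_j)\cdot U\in\mathbf Z$. The other two points carry opposite cosets, so $T_2$ and $T_4$ each contribute at most one. Hence $|n|\le2$. From now on no $W_m$ vanishes. We use $W_0+W_1+W_{-1}\equiv0$.

**Case (a), deep hole visible.** Here $2U\equiv0$ and $w$ has type $0$ or $E_7$. There is no twisted doublet, so $|n|\le2$.

**Case (a), $\frac58$ visible.** Either all three points have type $(E_6;0)$, or at least two have type $(D_7^*;E_7)$. In the second event $w_i=w_j$ at those points.

Two such words $w$ that are neither equal nor opposite have a sum with 2, 4 or 5 nonzero entries in the first event, and 2 or 5 in the second. Neither is allowed at the third point. Opposite words make the third $W_m$ vanish. So the visible words are equal. The hidden words are then equal too, since a varying entry vanishes for some $m$. Thus $a\equiv0$.

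Now (4) excludes $(D_7^*;E_7)$, and for $(E_6;0)$ it forces $w_i=w_j$. Choose the chirality so that $w=(1^3,0^2)$. Then $T_4$ gives at least six doublets, while $T_2$ and the untwisted sector give no antidoublet. By rule 4, $n\ge4$.

**Case (b), $\frac78$ visible.** By the rules above, $|n|\le2$ unless $T_2$ contributes. Its hidden norm is below $\frac3{10}$ only for $[1,0]$, and then the visible $W$ is $\pm s/3$ or has $s\cdot W\in\mathbf Z$. Since $2U\equiv s/2$, the vector $x$ is congruent to $(\frac16,-\frac16,0^3)$ or to $(\frac12,\frac12,\frac13,-\frac13,0)$. With $\sum x_j=\pm1$, both give $x^2>\frac12$.

**Case (b), $\frac34$ visible.** Here $U$ leaves SO(10)×SO(6) unbroken. Since $p'\le1$ for all $m$, the three words use at most one of the last three coordinates.

If they use none, only $T_2$ could raise $|n|$ above two. The shift $2U$ has four phases $\epsilon_j\cdot2U=\frac12$. For $[2,0]$ this gives $x^2>\frac12$. For $[1,0]$ it gives $x\equiv(\frac16,\frac16,-\frac16,-\frac16,0)$, and again $x^2>\frac12$.

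If they use one, color lies in SO(10). Three of the first five coordinates then agree, up to fixed signs, in every word. If these coordinates vanish, all three points have type $[2,1]$. Otherwise all three have type $[3,1]$. In both events $a\equiv0$. The hidden class is starred, whereas the shortest visible vectors have $4u\cdot W\equiv\pm\frac13$. This contradicts (4) and completes the proof.

## 4. Three Families from $\mathbf Z_{8-II}$ Orbifold Compactification

We now give two models with

- three chiral families and no massless exotics,
- hypercharge in the visible $E_8$, with $\sin^2\theta_W=3/8$,
- a supersymmetric breaking to the SM that is flat to all orders.

Take $\phi=(1,3,-4)/8$ on the SO(8)×SU(2)² lattice. Its Wilson lines $a_1=a_2=a_3=a_4$, $a_5$ and $a_6$ have order two. Define

$$\begin{aligned}
V&=\tfrac18(1,1,1,1;1,1;4,2)(0^8)',&
a_5&=\tfrac12(0,0,0,0;1,1;-1,1)(-2,0^7)',\\
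b&=\tfrac14(1,1,1,1;1,1;-1,-1)(1^8)',&
d&=\tfrac12(0^8)(0^4,1,1,-1,-1)',
\end{aligned}\tag{5}$$

$$\text{Model I: }(a_1,a_6)=(b,\,b+d),\qquad\text{Model II: }(a_1,a_6)=(d,\,b).$$

The four vectors in (5) are mutually orthogonal, with $V^2=\phi^2$, $a_5^2=2$ and $b^2=d^2=1$. All $V\cdot a_\alpha$ and $a_\alpha\cdot a_\beta$ are integers, so the modular invariance conditions of [8] hold.

The gauge group is

$$SU(4)\times SU(2)_W\times U(1)^4\times[SU(4)\times SU(4)\times U(1)^2]'.$$

Color acts on entries 1–3 of the SU(4), and $SU(2)_W$ on entries 5 and 6. Hypercharge is

$$Y=(-\tfrac13,-\tfrac13,-\tfrac13,0;\tfrac12,\tfrac12;0,0)(0^8)',\qquad Y^2=\tfrac56 .$$

Below, weights are given in units of $1/8$ and norms in units of $1/64$. An exponent repeats an entry with its sign, and an underline denotes permutations.

### A. Absence of exotics

The root $t$ has integer product with $V,b,d$ and half-integer product with $a_5$. So SU(5) is broken exactly by the elements with odd $n_5$. For even $k$ these act freely, and their strings are massive. For odd $k$ it suffices to take $k=1,3$, where (1) requires norm at most 90.

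The four hidden cosets, for $a_5$ plus $0,b,d$ or $b+d$, are all deep holes, with minimal norm 64. Shortest vectors of the visible cosets are

$$\begin{aligned}
V+a_5&:\ (1^4;5,-3;0,-2),& V+a_5+b&:\ (-1^4;-5,3;2,0),\\
3V+a_5&:\ (3^4;-1,-1;0,2),& 3V+a_5+b&:\ (-3^4;1,1;-2,0).
\end{aligned}$$

Each has norm 42, and $42+64>90$. All four SU(5)-breaking fixed points are therefore empty, and **neither model has a massless exotic**. The exotics required by [2] are massive.

### B. Massless spectrum

At the other four fixed points, every vector of norm at most 90 survives in $T_1$ and $T_3$. The norms $90,74,58,42,26$ have oscillator multiplicities $1,1,1,2,4$.

Table 2 groups these states under the local SU(6) acting on the first six entries. There $\sigma$ runs over $\pm(2^8)'$ and $\pm(2^4,-2^4)'$. The vector $\eta$ runs over $(\pm4^4,0^4)'$ and $(0^4,\pm4^4)'$, with independent signs and an even number of minus signs.

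| Shift | Weights | SU(6) |
|---|---|---|
| $V$ | $(\underline{5,5,-3^4};0,-2)$ | $\mathbf{15}$ |
| | $(\underline{-7,1^5};-4,2)$ | $\bar{\mathbf 6}$ |
| | $(1^6;4,2)$ four times, $(1^6;-4,-6)$, $(-3^6;0,-2)$ | $6\cdot\mathbf 1$ |
| $3V$ | $(\underline{7,-1^5};0,2)$ | $\mathbf 6$ |
| | $(\underline{-5,3^5};-4,-2)$, $(\underline{-9,-1^5};0,2)$ | $2\cdot\bar{\mathbf 6}$ |
| | $(-1^6;0,-6)$ twice, $(3^6;4,-2)$, $(-1^6;\pm8,2)$ | $5\cdot\mathbf 1$ |
| $V+d$ | $(1^6;4,2)\eta$ | $16\cdot\mathbf 1$ |
| $V+b,\ V+b+d$ | $(-1^6;-2,-4)\sigma$, $(3^6;2,0)\sigma$, $(-1^6;6,4)\sigma$ | $12\cdot\mathbf 1$ |
| $3V+b,\ 3V+b+d$ | $(\underline{-7,1^5};-2,0)\sigma$, $(1^6;6,0)\sigma$ | $4\cdot(\bar{\mathbf 6}+\mathbf 1)$ |

*Table 2. Left-handed fields of $T_1$ and $T_3$ in both models.*

The untwisted sector $U_i$ consists of the roots with $P\cdot V\equiv\phi_i$ and integer Wilson line phases.

The twist $\theta^2$ has four fixed tori. Two are fixed by $\theta$ and have shift $2V$. The other two are exchanged and have shift $2V+a_1$. The vectors of $\Lambda+2V$ with norm at most 104 are

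$$\begin{aligned}
40&:\ (2^6;0,-4),\ (-2^6;4,0),\\
72&:\ (\underline{-6,2^5};0,4),\ (\underline{6,-2^5};-4,0),\\
104&:\ (\underline{6,6,-2^4};4,0),\ (\underline{-6,-6,2^4};0,-4),\ (2^6;\pm8,4),\ (-2^6;-4,\pm8).
\end{aligned}$$

We keep those with integer $P\cdot a_5$ and $P\cdot a_6$. This removes norm 40. At norm 104, (2) keeps $P$ in $T_2$ if $P\cdot V\equiv5/16$, and $-P$ in $T_6$ if $P\cdot V\equiv-3/16$. At norm 72 the two oscillators give one of each.

The sixteen tori of $\theta^4$ form orbits of lengths $1,1,2,4$ with shift $4V$, and $4,4$ with shift $4V+a_1$. For shift $4V$, the candidates are $\pm(0^6;4,-4)$, the vectors $(\underline{\pm8,0^5};4,4)$ and their negatives, and $(\pm4^6;0,0)$ with an odd number of minus signs. Those surviving the Wilson lines have $\theta$-phase $\pm\frac14$, so they occur only on the orbit of length four.

On tori whose shift contains $a_1$, only the Wilson lines project.

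- In Model I, the visible vectors are $(0^6;2,-2)$ and $(0^6;-6,6)$ in $T_2$, and $\pm(\underline{6,-2^7})$ in $T_4$. The hidden vectors are $\pm(2^8)'$ and $\pm(\underline{6,6,-2^6})'$. Since $a_1\cdot a_6=1$, (2) requires $P\cdot a_5\in\mathbf Z$ and $P\cdot a_6\in\frac12+\mathbf Z$.
- In Model II, the candidates are the shortest visible vectors of $2V$ or $4V$ combined with $\eta$. Both phases must be integers.

Table 3 gives the result. Subscripts denote $y=Y-\mathrm{diag}(-\frac1{12},-\frac1{12},-\frac1{12},\frac14)$, where the matrix is an SU(4) generator.

| Sector | Weights | $SU(4)\times SU(2)_W$ |
|---|---|---|
| $U_1$ | $(\underline{4,-4^3};4,4;4,-4)$, $(\underline{-4,4^3};-4,-4;4,-4)$ | $(\mathbf 4,\mathbf 1)_{3/4}+$ c.c. |
| $U_2$ | $(0^4;\underline{8,0};0,8)$, $(0^4;\underline{-8,0};-8,0)$ | $(\mathbf 1,\mathbf 2)_{1/2}+$ c.c. |
| $U_3$ | $\pm(\underline{4,-4^3};\underline{4,-4};-4,-4)$ | $(\mathbf 4,\mathbf 2)_{1/4}+$ c.c. |
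| $T_2$ | $(\underline{6,-2^3};\underline{6,-2};4,0)$ | $2\,(\mathbf 4,\mathbf 2)_{1/4}$ |
| $T_6$ | $(\underline{6,6,-2,-2};-2,-2;0,4)$, $(-2^4;6,6;0,4)$ | $2\,[(\mathbf 6,\mathbf 1)_{-1/2}+\mathbf 1_1]$ |
| $T_6$ | $S=(-2^6;-8,-4)$ | $2\cdot\mathbf 1_0$ |
| $T_{2,6}$ | $\pm(\underline{6,-2^3};-2,-2;-4,0)$ | $2\,[(\mathbf 4,\mathbf 1)_{-1/4}+$ c.c.$]$ |
| $T_{2,6}$ | $\pm(2^4;\underline{-6,2};0,4)$ | $2\,[(\mathbf 1,\mathbf 2)_{-1/2}+$ c.c.$]$ |
| $T_4$ | $\pm(\underline{8,0^3};0,0;4,4)$ | $(\mathbf 4,\mathbf 1)_{-1/4}+$ c.c. |
| $T_4$ | $(\underline{4,4,-4,-4};\underline{4,-4};0,0)$ | $(\mathbf 6,\mathbf 2)_0$ |
| I: $T_{2,6}$ | $\pm(0^6;2,-2)(-2^8)'$ three times, $\pm(0^6;-6,6)(-2^8)'$ | neutral |
| I: $T_{2,6}$ | $\pm(0^6;2,-2)(\underline{6,-2^3};\underline{6,-2^3})'$ | neutral |
| I: $T_4$ | $\pm(\underline{6,-2^3};-2^4)(-2^8)'$ | $2\,[(\mathbf 4,\mathbf 1)_{-1/4}+$ c.c.$]$ |
| I: $T_4$ | $\pm(-2^4;\underline{6,-2};-2,-2)(2^8)'$ | $2\,[(\mathbf 1,\mathbf 2)_{1/2}+$ c.c.$]$ |
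| II: $T_{2,6}$ | $\pm(2^6;0,-4)(0^4,c^4)'$, $\pm(-2^6;4,0)(c^4,0^4)'$, with $c=\pm4$ | neutral |
| II: $T_4$ | $\pm(0^6;4,-4)(\underline{4,4,-4,-4};0^4)'$ twice | neutral |

*Table 3. The remaining left-handed fields. A prefix $\pm$ applies to the whole weight.*

We have $\mathbf{15}=(\mathbf 4,\mathbf 2)_{1/4}+(\mathbf 6,\mathbf 1)_{-1/2}+\mathbf 1_1$ and $\bar{\mathbf 6}=(\bar{\mathbf 4},\mathbf 1)_{1/4}+(\mathbf 1,\mathbf 2)_{-1/2}$. The net visible spectrum is therefore

$$3\times\big[(\mathbf 4,\mathbf 2)_{1/4}+(\mathbf 6,\mathbf 1)_{-1/2}+\mathbf 1_1+2(\bar{\mathbf 4},\mathbf 1)_{1/4}+2(\mathbf 1,\mathbf 2)_{-1/2}\big].$$

Under the SM, the bracket is one family plus vectorlike matter. Thus **both models have three families**.

The anomalies give an independent check. The cubic SU(4) anomalies vanish. Summing the U(1) parts of the weights in Tables 2 and 3 gives

$$\sum P=24V,\qquad\sum_R\ell(R)\,P_R=2V\tag{6}$$

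for each of the four non-Abelian factors, with $\ell=1$ for a fundamental. This is the universality required by the Green–Schwarz mechanism. The anomalous U(1) points along $V$, and $Y\cdot V=0$.

### Flat directions

By (6), the Fayet–Iliopoulos term [10] is cancelled by a field whose weight points along $-V$. The singlet $S$ has weight $-2V$ and does this alone. Equal VEVs for a pair of fields with opposite weights add nothing to any D-term.

For the F-terms we use a discrete R symmetry, an approach also taken in [12]. Reflection of the third torus is an R symmetry of this orbifold, under which the superpotential is odd [11]. The moduli and all massless fields of $U_1,U_2,T_2,T_4,T_6$ are even.

Give VEVs only to $SU(2)_W$ singlets in $T_2,T_4,T_6$. The superpotential then vanishes. A nonzero F-term would need a coupling linear in one field from $U_3$ or from an odd twisted sector. The first is forbidden because all fields of $U_3$ are $SU(2)_W$ doublets. The second is forbidden by the point group rule $\sum k\equiv0\bmod8$. Such configurations are therefore F-flat to all orders of the perturbative superpotential.

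In Model I, give VEVs to $S$ and to the $T_4$ pair

$$\nu,\bar\nu=\pm(-2^3,6;-2^4)(-2^8)'.$$

These have $Y=0$ and break the group to

$$SU(3)_c\times SU(2)_W\times U(1)_Y\times U(1)^4\times[SU(4)\times SU(4)]'.$$

In Model II, use $S$, the pair $\pm(-2^3,6;-2,-2;-4,0)$, and the four singlet pairs in the row "II: $T_{2,6}$". The singlet pairs span both hidden U(1) directions. Together with $S$ they also span the three visible directions orthogonal to SU(6), because $(1,4,2)$, $(2,0,-4)$ and $(-2,4,0)$ are independent. The unbroken group is exactly

$$SU(3)_c\times SU(2)_W\times U(1)_Y\times[SU(4)\times SU(4)]'.$$

### R parity

Following [1,13], we embed matter parity in a non-anomalous U(1). In Model I take $\mathcal P=e^{i\pi\Gamma\cdot P}$, where, in ordinary units,

$$\Gamma=\tfrac14(3,3,3,-9;3,3;-1,-1)(-2^4,0^4)',\qquad\Gamma\cdot V=0.$$

The charges of $S,\nu,\bar\nu$ are $0,-2,2$, so $\mathcal P$ is unbroken. In SU(5) notation, with $\Gamma$ as subscript, the SM-charged fields are as follows.

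- The three net copies of $\mathbf{15}$ give $3\cdot\mathbf{10}_1+3\cdot\mathbf 5_{-2}$.
- The seven $\bar{\mathbf 6}$ give $3\cdot\bar{\mathbf 5}_{-1}+3\cdot\bar{\mathbf 5}_0+\bar{\mathbf 5}_{-1/2}$.
- The $\mathbf 6$ gives $\mathbf 5_{1/2}$.
- All others form conjugate pairs with opposite $\Gamma$.

The chiral spectrum under SM$\times\mathcal P$ is thus exactly three odd families, and $u^cd^cd^c$ is forbidden for them. The remaining fields are vectorlike under this group and include even Higgs doublets. On some vectorlike states $\mathcal P$ has order four.

## 5. Conclusion

Cyclic orbifolds can have three families, no massless exotics and $\sin^2\theta_W=3/8$, with no hidden contribution to hypercharge. This answers the two questions of [1,4] within the class of orbifolds where they were posed. Unlike [5,6], the construction uses neither a non-contractible loop nor a projection to remove the exotics. With hypercharge in SU(5), the same goal is impossible in $\mathbf Z_{12-I}$.

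Several points remain open. The hidden group here is $[SU(4)\times SU(4)]'$, so the SU(5)′ supersymmetry-breaking sector of [1] is not reproduced. We have not shown that the ordinary vectorlike matter decouples while one Higgs pair stays light. Finally, Section 3 does not cover a hypercharge with $Y^2=5/6$ that lies in no SU(5) of $E_8$.
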